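\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lev}{\mathcal{L}}
\newcommand{\shape}{\mathcal{S}}
\newcommand{\bars}{\mathcal{B}}
\newcommand{\crit}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{alg}{Algorithm}[section]
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\title{Topological complexity in kernel density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Gaussian kernel density estimator $f$ on $N$ points in $\R^d$, with
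weights summing to one, we determine how complicated the superlevel sets
$\lev(s)=f^{-1}[e^{-s},\infty)$ can be for $s\le a$. The largest possible
number of persistence bars longer than $\eps$, over all $N$ and $d$, is
$(a+\log(1/\eps))^{\Theta(a)}$. At all but a small fraction of the levels, the
exact homotopy type of $\lev(s)$ has a bounded number of cells, and it is
recovered by an alpha complex or from a random sample. None of the bounds
depends on $N$, on $d$, or on a regularity assumption. For fixed $a$ we
compute the barcode in time polynomial in $N$, $d$ and $\log(1/\eps)$. We also
maximize $f$ to relative error $1/N$ in time $N^{O(\log\log N)}$, and prove
that this is optimal under the randomized exponential time hypothesis. This
answers a question of Luo, Musco and Widdershoven.
\end{abstract}

\section{Introduction}

Given points $x_1,\dots,x_N\in\R^d$ and positive weights $\lambda_i$ that sum
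to one, the Gaussian kernel density estimator and its superlevel sets are
\begin{equation}\label{eq:kde}
f(x)=\sum_{i=1}^N\lambda_i e^{-|x-x_i|^2/2},\qquad
\lev(s)=\{x\in\R^d: f(x)\ge e^{-s}\}.
\end{equation}
Any bandwidth, or any common covariance matrix, is brought to this form by a
linear change of variables. The increasing family $\lev(s)$ is a standard
topological model for noisy data \cite{BMT,Fasy,PWZ}. In applications it is
cut off at some level $a$. With equal weights, $a=\log N$ already includes
every data point. Carlsson and Carlsson \cite{CC} ask for the topological type
of $\lev(s)$, by a method that does not deteriorate as $d$ or $N$ grows. We
study the following quantitative form of their question.

\begin{prob}\label{prob:main}
How complicated can the spaces $\lev(s)$ be for $s\le a$, and how much data
and computation does it take to find their topological type?
\end{prob}

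The approach of \cite{CC} replaces $\lev(s)$ by a homotopy equivalent
\emph{shape} inside the convex hull of the data, and builds an alpha complex on
well-spaced points of that shape. It works well in experiments, but no theorem
there relates the finite complex to $\lev(s)$. The statistical guarantees of
\cite{BMT,Fasy} depend on $d$, and exact recovery in \cite{BMT} assumes that
the level is far from every critical value. Other constructions
\cite{BD,PWZ} use a power distance that agrees with the kernel distance up to a
constant factor.

Counting critical points does not solve the problem either. There can be more
modes than data points \cite{EFR}. The critical set was only recently shown to
be finite \cite{Wang}, with extensions in \cite{AR,Okuno}, and the general
bounds of \cite{AEH,Nguyen} are exponential in $N^2$.

The cost of finding even the first nonempty level, that is, of maximizing $f$,
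has been unknown. The algorithms of \cite{LLMPT,LMW} reach relative error
$\eps$ in time exponential in a polynomial of $\log N$ and $1/\eps$. The best
bound recorded in \cite{LMW} for constant $\eps$, derived from work of
Shenmaier, is $d\,N^{O(\log N)}$. Luo, Musco and Widdershoven \cite{LMW} ask
for either a polynomial time algorithm or a hardness result.

\subsection{Main results and method}

Throughout, $a\ge2$ is a half-integer or an integer, $0<\eps\le1/10$, and
$b=\log(1/\eps)$. The letter $C$ denotes absolute constants, which may change
from line to line. Let $\bars(a,\eps)$ be the supremum, over all $N$, $d$ and
all $f$ as in \eqref{eq:kde}, of the number of bars of $\lev$ that are born by
level $a$ and are longer than $\eps$. All homological degrees are counted.

\begin{thma}
The following hold for every $f$, with no further assumption.
\begin{enumerate}
\item\label{A:upper} $\bars(a,\eps)\le a^{Ca}\,b^{2a}$.
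\item\label{A:cells} Let $0<\delta\le1/10$. For all $s\in[0,a]$ outside a set
of measure $\delta$, the space $\lev(s)$ is homotopy equivalent to a CW complex
with at most $a^{Ca}\log(1/\delta)^{2a}$ cells. In particular,
$\int_0^a\dim H_*(\lev(s))\,ds\le a^{Ca}$.
\item\label{A:alpha} The alpha complex $X_\rho(s)$ of spacing $\rho\le1$,
defined in Section \ref{sec:alpha}, is homotopy equivalent to $\lev(s)$ for all
$s\in[0,a]$ outside a set of measure $\sqrt\rho\,(a+\log(1/\rho))^{Ca}$.
\item\label{A:sample} Let $\hat f$ be the estimator built from $n$ independent
samples of $\mu=\sum_i\lambda_i\delta_{x_i}$. With probability at least
$1-1/n$, the set $\{\hat f\ge e^{-s}\}$ is homeomorphic to $\lev(s)$ for all
$s\in[0,a]$ outside a set of measure $n^{-1/2}(a+\log n)^{Ca}$.
\item\label{A:lower} $\bars(a,\eps)\ge a^{-Ca}(b/\log b)^{2a-2}$. For $a\ge C$
we also have $\bars(a,\eps)\ge a^{a/C}$, and therefore
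\[\bars(a,\eps)=\bigl(a+\log(1/\eps)\bigr)^{\Theta(a)}.\]
\end{enumerate}
\end{thma}

We prove the upper bounds for an arbitrary probability measure $\mu$, so item
\ref{A:sample} is also a statement about learning from a population. Items
\ref{A:cells}--\ref{A:sample} concern the exact topological type, which an
interleaving does not determine. Their exceptional sets are small because the
count in item \ref{A:upper} is polynomial in $\log(1/\eps)$ rather than in
$1/\eps$. Some exceptional levels must be allowed, since by item \ref{A:lower}
and its proof the Betti numbers are unbounded even for $a=2$.

For the algorithmic statements the input is rational, and time is counted in
bit operations.

\begin{thmb}
Let $\ell$ be the length of the input.
\begin{enumerate}
\item\label{B:barcode} For fixed $a$, the barcode of $\lev$ truncated at level
$a$ can be computed to bottleneck distance $\eps$ in time polynomial in $\ell$
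and $b$.
\item\label{B:mode} If $\max f\ge e^{-a}$, a randomized algorithm finds $x$
with $f(x)\ge(1-\eps)\max f$ in time $(a+b)^{Ca}\ell^{C}$. For every $f$ this
gives time $N^{O(\log\log(N/\eps))}\ell^C$.
\item\label{B:hard} Under the randomized exponential time hypothesis (ETH),
$\max f$ cannot be approximated to relative error $1/N$ in time
$N^{o(\log\log N)}$. Under randomized Gap-ETH, it cannot be approximated within
any constant factor in time $N^{o(\log\log\log N)}$. Both statements hold for
equal weights, $d=O(\log N)$, and coordinates with $O(\log N)$ bits.
\end{enumerate}
\end{thmb}

The method rests on one observation. A critical point $x$ of $f$ is the mean of
the data reweighted by the kernel at $x$. A sample mean therefore locates it,
and the samples needed to halve the uncertainty carry only $O(a)$ nats of
information, at every scale. As a result the nearly critical points lie in
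$a^{O(a)}$ small balls. In each ball, $f$ reduces to an analytic function of
$2a$ variables, which we approximate by a polynomial.

Several ingredients are classical. The first step combines Maurey's empirical
method \cite{Pisier} with the argument behind Fano's inequality, and the second
is a Lyapunov--Schmidt reduction. Bounding critical values and Betti numbers by
polynomial approximation is due to Yomdin \cite{Y83,Y85}. It was developed for
barcodes in fixed dimension in \cite{coarse,bezout}, and Taylor polynomials
were used for mode finding in \cite{LLMPT}.

We leave three gaps. The exponent of $b$ in $\bars(a,\eps)$ is only located
between $2a-2$ and $2a$. The degree of the polynomial in item \ref{B:barcode}
of Theorem B grows rapidly with $a$. For constant $\eps$, the exponents in
items \ref{B:mode} and \ref{B:hard} do not match.

\section{Notation and preliminaries}

We fix notation and state the results that we quote. The closed ball of radius
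$r$ about $c$ is $B_r(c)$. Complex vectors carry the Hermitian norm.

\subsection{Kernel density estimators}

For a Borel probability measure $\mu$ on $\R^d$, put
\[f(x)=\int e^{-|x-y|^2/2}\,d\mu(y),\qquad g=-\log f,\qquad \lev(s)=\{g\le s\}.\]
The function $g$ is nonnegative, proper and real analytic. Define probability
measures $d\mu_x(y)=e^{g(x)-|x-y|^2/2}\,d\mu(y)$, with mean $p(x)$ and
covariance $\Sigma(x)$. Differentiation gives
\[\nabla g(x)=x-p(x),\qquad \nabla^2g(x)=I-\Sigma(x).\]
Integrating $\log(d\mu_x/d\mu)$ and $\log(d\mu_x/d\mu_c)$ against $\mu_x$ gives
two identities for the relative entropy:
\begin{gather}
2\KL(\mu_x\|\mu)+\tr\Sigma(x)+|\nabla g(x)|^2=2g(x),\label{eq:budget}\\
\KL(\mu_x\|\mu_c)=g(x)-g(c)+(c-x)\cdot\nabla g(x)+|c-x|^2/2.\label{eq:kl}
\end{gather}

Let $R_a=\sqrt{2a+4}$. Since $f(x)\le\mu(B_{R_a}(x))+e^{-a-2}$, we have
\begin{equation}\label{eq:mass}
\mu(B_{R_a}(x))\ge e^{-a-2}\quad\text{for all }x\in\lev(a+1).
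\end{equation}
So $\lev(a+1)$ has at most $e^{a+2}$ points with pairwise distances above
$2R_a$, and its connected subsets have diameter at most $D_a=4R_ae^{a+2}$.

Suppose that $\hat f$ is the average of $n$ independent, identically
distributed functions, each equal either to zero or to a kernel
$e^{-|x-y|^2/2}$. With probability at least $1-1/n$,
\begin{equation}\label{eq:rkhs}
\sup|\hat f-\E\hat f|\le\theta_n,\qquad
\sup|\nabla\hat f-\nabla\E\hat f|\le\theta_n,\qquad
\theta_n=\frac{1+\sqrt{2\log n}}{\sqrt n}.
\end{equation}
Indeed, the kernels are unit vectors of their reproducing kernel Hilbert space,
on which point evaluations and unit directional derivatives have norm one. The
expected norm of $\hat f-\E\hat f$ is at most $n^{-1/2}$, and McDiarmid's
inequality gives the rest.

\subsection{Computational topology}

Homology has rational coefficients. Since $g$ is proper and analytic, $\lev$
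has a barcode with finitely many bars born below any level. The rank of
$H_*(\lev(s))\to H_*(\lev(t))$ is the number of bars containing $[s,t]$. By the
stability theorem \cite{CSGO}, if $\tilde g$ is continuous and
$|\tilde g-g|\le\eta$, then the bars of $g$ longer than $2\eta$ are matched
injectively with bars of $\tilde g$, with endpoints moving by at most $\eta$.

\subsection{Alpha complexes}\label{sec:alpha}

Following \cite{CC}, let $\alpha(y)=\sup_x\bigl(g(x)-|x-y|^2/2\bigr)$ and
$\shape(s)=\{\alpha\le s\}$. The function $\alpha$ is lower semicontinuous and
$\alpha\ge g$, so $\shape(s)$ is compact. Put $q_y(x)=\alpha(y)+|x-y|^2/2$.
Lemma 1 of \cite{CC}, which also follows from the nonnegativity of
\eqref{eq:kl}, says that
\begin{equation}\label{eq:envelope}
q_y(x)\ge g(x),\quad\text{with equality when }y=p(x).
\end{equation}

Build a set $S$ by repeatedly adding a point of $\shape(a+1)$ that minimizes
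$\alpha$ among the points at distance at least $\rho$ from those already
chosen. This is the greedy selection of \cite{CC}, run on the whole shape
rather than on a sample of it. It stops by compactness. Every
$y'\in\shape(a+1)$ is then within $\rho$ of some $y\in S$ with
$\alpha(y)\le\alpha(y')$.

Let $q=\min_{y\in S}q_y$. The alpha complex $X_\rho(s)$ is the nerve of the
convex sets $\{x:q_y(x)=q(x)\le s\}$, for $y\in S$. It is homotopy equivalent
to their union $\{q\le s\}$ \cite{Edel}.

\subsection{Polynomials}\label{sec:poly}

Let $G$ be a scalar or vector valued holomorphic function, bounded by $1$ on
the complex ball of radius $8$. Its homogeneous parts satisfy
$|G_k(\xi)|\le(|\xi|/8)^k$. Summing on the ball of radius $2$ and using
Cauchy's estimate, we see that its Taylor polynomial $P$ of degree $K$
satisfies
\begin{equation}\label{eq:taylor}
|G-P|\le4^{-K},\qquad\|DG-DP\|\le4^{-K}\qquad\text{on the unit ball.}
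\end{equation}
We also use three results from real algebraic geometry.
\begin{itemize}
\item[(R1)] If the zero set of a polynomial of degree $K$ on $\R^n$ lies in
$B_2(0)$, it has at most $(CK)^n$ components \cite{Milnor}. Any two points of a
component are joined in it by a path of length at most $(CK)^n$ \cite{DK}.
\item[(R2)] Feasibility of $m$ rational polynomial inequalities of degree $K$
in $n$ variables can be decided in time $(mK)^{O(n)}$ times a polynomial in the
bit size \cite{Renegar}.
\item[(R3)] In a fixed number of variables, the barcode of a compact
semialgebraic set, filtered by a polynomial, can be computed in time polynomial
in the number, degrees and bit size of the defining polynomials \cite{BK,BPR}.
\end{itemize}

\section{Critical points of Gaussian KDE's}

This section proves the upper bounds and gives the algorithms. We set
\[A=100a,\qquad r=A^{-9},\qquad \lev^+=\lev(a+1/4).\]

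\begin{defn}
A level $s\in[0,a]$ is \emph{$\eps$-stable} if $|\nabla g|>\eps$ on
$g^{-1}[s-\eps,s+\eps]$.
\end{defn}

\begin{thm}\label{thm:main}
For every probability measure $\mu$ on $\R^d$, the following hold.
\begin{enumerate}
\item\label{T:morse} There is a smooth function $\tilde g$, with
$|\tilde g-g|\le\eps/3$ on $\R^d$ and $|\nabla\tilde g-\nabla g|\le\eps$ on
$\lev^+$, whose critical points in $\lev^+$ are nondegenerate and number at
most $a^{Ca}b^{2a}$.
\item\label{T:sard} The levels in $[0,a]$ that are not $\eps$-stable form a set
of measure at most $\eps(a+b)^{Ca}$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}

The first two lemmas locate the nearly critical points. The next three count
them locally.

\begin{lemma}\label{lem:zoom}
Let $0<\rho\le\sqrt a$ and $k=\lceil512a/\rho^2\rceil$. Suppose that
$x\in\lev^+$ has $|\nabla g(x)|\le\rho/8$, and that $\nu$ is a probability
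measure with $\KL(\mu_x\|\nu)\le2\rho^2$. Then the mean of $k$ independent
samples from $\nu$ lies in $B_{\rho/4}(x)$ with probability at least $e^{-Ca}$.
\end{lemma}

\begin{proof}
Let $E$ be the event in question. If we sample from $\mu_x$ instead, then by
\eqref{eq:budget} the expected squared distance from the sample mean to $p(x)$
is $\tr\Sigma(x)/k\le4a/k\le\rho^2/128$. Since $|x-p(x)|\le\rho/8$, Markov's
inequality gives $\mu_x^{\otimes k}(E)\ge1/2$. The data processing inequality,
applied to the indicator of $E$, gives
\[\tfrac12\log\frac1{\nu^{\otimes k}(E)}-\log2
\le k\KL(\mu_x\|\nu)\le2k\rho^2\le1026a.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:cover}
The set $\crit=\{x\in\lev^+:|\nabla g(x)|\le r/8\}$ is covered by at most
$a^{Ca}$ balls of radius $r$ with centers in $\crit$.
\end{lemma}

\begin{proof}
Let $r\le\rho\le\sqrt a$. Suppose that $W\subset\crit$, and that one measure
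$\nu$ satisfies $\KL(\mu_x\|\nu)\le2\rho^2$ for all $x\in W$. Points of $W$
with pairwise distances above $\rho/2$ give disjoint events in Lemma
\ref{lem:zoom}, so there are at most $e^{Ca}$ of them. Hence $W$ is covered by
$e^{Ca}$ balls of radius $\rho/2$ with centers in $W$.

By \eqref{eq:budget}, this applies to $W=\crit$ with $\rho=\sqrt a$ and
$\nu=\mu$. It also applies to $W=\crit\cap B_\rho(c)$ with $\nu=\mu_c$, for any
$c\in\crit$. Indeed, adding \eqref{eq:kl} to the same identity with $x$ and $c$
exchanged gives
\[\KL(\mu_x\|\mu_c)+\KL(\mu_c\|\mu_x)
=|x-c|^2-(x-c)\cdot(\nabla g(x)-\nabla g(c))\le2\rho^2.\]
We reach radius $r$ after $O(\log a)$ halvings, each of which multiplies the
number of balls by at most $e^{Ca}$.
\end{proof}

\begin{lemma}\label{lem:holo}
Let $c\in\lev(a+1)$. Then $g$ extends holomorphically to the complex ball of
radius $4/A$ about $c$, where $|g-g(c)|\le1$. On the complex ball of radius
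$1/A$, its second and third derivatives have operator norms at most $A^2$ and
$A^3$.
\end{lemma}

\begin{proof}
Let $Y$ have law $\mu_c$. Then
$f(c+\zeta)=f(c)e^{-\zeta\cdot\zeta/2}\,\E e^{\zeta\cdot(Y-c)}$ and
$\E e^{|Y-c|^2/2}=e^{g(c)}$. For $|\zeta|\le4/A$ we have
$|\zeta||Y-c|\le|Y-c|^2/2A+8/A$, so Jensen's inequality gives
\[|\E e^{\zeta\cdot(Y-c)}-1|\le e^{(a+1)/A+8/A}-1\le1/10.\]
We may therefore take the logarithm, which proves the first claim. The second
is Cauchy's estimate on polydiscs of radius $1/A$ in two or three given unit
directions.
\end{proof}

For a subspace $U\subset\R^d$, let $\Pi$ and $Q$ be the orthogonal projections
onto $U$ and $U^\perp$. Call the pair $(c,U)$ \emph{admissible} if
\[g(c)\le a+1,\qquad|Q\nabla g(c)|\le A^{-6},\qquad\|Q\Sigma(c)Q\|\le1-2/A.\]
Let $U_c$ be spanned by the top $\min(2a,d)$ eigenvectors of $\Sigma(c)$. If
$c\in\lev^+$, then by \eqref{eq:budget} the other eigenvalues are at most
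\begin{equation}\label{eq:gap}
\frac{2a+1/2}{2a+1}\le1-\frac{20}A.
\end{equation}
So $(c,U_c)$ is admissible whenever $c\in\lev^+$ and $|\nabla g(c)|\le A^{-6}$.

\begin{lemma}\label{lem:reduce}
Let $(c,U)$ be admissible. For $w\in U^\perp$ with $|w|\le r$, and
$u\in U\otimes\mathbb C$ with $|u|\le8r$, the equation
\[Q\nabla g(c+u+z)=w\]
has a unique solution $z=z_w(u)\in U^\perp\otimes\mathbb C$ with
$|z|\le A^{-4}/2$. It is holomorphic in $u$, real for real $u$, and satisfies
$|z_w(u)-z_0(u)|\le A|w|$.
\end{lemma}

\begin{proof}
Consider $T(z)=z-Q\nabla g(c+u+z)+w$ on the ball $|z|\le A^{-4}/2$. There
$|u+z|\le A^{-4}$, so Lemma \ref{lem:holo} gives
\[\|DT\|\le\|Q\Sigma(c)Q\|+A^3A^{-4}\le1-1/A,\qquad
|T(0)|\le A^{-6}+8rA^2+r\le A^{-5}/2.\]
Thus $T$ is a contraction of the ball into itself. Its fixed point is the
uniform limit of the iterates $T^j(0)$, which are holomorphic in $u$ and real
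for real $u$. The last claim follows from the contraction rate.
\end{proof}

To an admissible pair we attach the \emph{reduced function}
\begin{equation}\label{eq:phi}
\Phi(\xi)=g\bigl(c+r\xi+z_0(r\xi)\bigr)-g(c).
\end{equation}
It is holomorphic and bounded by $1$ on the ball of radius $8$ in
$U\otimes\mathbb C$, so \eqref{eq:taylor} applies to it.

\begin{lemma}\label{lem:bezout}
Let $G$ be a holomorphic map from the ball of radius $8$ in $\mathbb C^n$ to
the unit ball of $\mathbb C^n$, real at real points. Let $v$ be uniform in the
real ball of radius $\sigma\le1/2$. The expected number of real solutions of
$G(\xi)=v$ with $|\xi|\le1$ is at most $(Cn\log(1/\sigma))^n$.
\end{lemma}

\begin{proof}
Choose $K\le Cn\log(1/\sigma)$ with $n2^n4^{-K}\le\sigma^n$, and let $P$ be the
Taylor polynomial of degree $K$. On the unit ball $\|DG\|\le1$, so
\eqref{eq:taylor} gives $|G-P|\le\sigma$ and $|\det DG-\det DP|\le\sigma^n$.
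Let $\omega$ be the volume of the real unit ball. By the area formula, the
expectation multiplied by $\omega\sigma^n$ is
\[\int_{|\xi|\le1,\ |G|\le\sigma}|\det DG|
\le\omega\sigma^n+\int_{|P|\le2\sigma}|\det DP|
\le\omega\sigma^n+K^n\omega(2\sigma)^n.\]
The last step uses the area formula again, together with B\'ezout's bound of
$K^n$ nondegenerate points in each fiber of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\crit$ is empty, then so is $\lev^+$, and there is nothing to prove.
Otherwise let $c_1,\dots,c_J$ be the centers from Lemma \ref{lem:cover}, and
put $U_j=U_{c_j}$.

For item \ref{T:morse}, let $\sigma=\eps r/(8JD_a)$, so that
$\log(1/\sigma)\le b+Ca\log a$. Choose independent vectors $v_j$, uniform in
the ball of radius $\sigma$ in $U_j$, and put $v=\sum_jv_j$. Then
$|v|\le\eps r/(8D_a)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ below
$a+1/2$ and to $0$ above $a+3/4$. On each component $\Omega$ of $\{g<a+1\}$,
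pick a point $x_\Omega$ and define
\[\tilde g(x)=g(x)-\chi(g(x))\,v\cdot(x-x_\Omega).\]
Put $\tilde g=g$ elsewhere. Since $\Omega$ has diameter at most $D_a$, both
approximation bounds hold.

The critical points of $\tilde g$ in $\lev^+$ solve $\nabla g=v$, so they lie
in $\crit$. Fix $j$, take $U=U_j$, and condition on $v'=v-v_j$. Then
$w=Qv=Qv'$ is fixed. By Lemma \ref{lem:reduce}, each solution in $B_r(c_j)$ has
the form $c_j+r\xi+z_w(r\xi)$ with $|\xi|\le1$ and
\[G(\xi):=\Pi\nabla g\bigl(c_j+r\xi+z_w(r\xi)\bigr)-\Pi v'=v_j.\]
Lemma \ref{lem:holo} gives $|G|\le r/4+A^{-2}\le1$ on the complex ball of
radius $8$. The matrix $DG/r$ is the Schur complement of the $U^\perp$ block of
$\nabla^2g$, and that block is invertible because $\|DT\|<1$. By Sard's
theorem, the solutions are almost surely nondegenerate. By Lemma
\ref{lem:bezout}, their expected number, summed over $j$, is at most
\[J\bigl(Ca(b+Ca\log a)\bigr)^{2a}\le a^{Ca}b^{2a}.\]
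Some choice of $v$ therefore proves item \ref{T:morse}.

Item \ref{T:sard} is trivial if $\eps>r/8$, since the bound then exceeds $a$.
Otherwise, a level that is not $\eps$-stable lies within $\eps$ of $g(x)$ for
some $x\in\crit$ with $|\nabla g(x)|\le\eps$. Suppose that $x\in B_r(c_j)$, and
let $\Phi$ be the reduced function of $(c_j,U_j)$. Then
$x=c_j+r\xi+z_w(r\xi)$ with $|\xi|\le1$ and $w=Q\nabla g(x)$. The point
$x'=c_j+r\xi+z_0(r\xi)$ is within $A\eps$ of $x$. By Lemma \ref{lem:holo},
\[|g(x)-g(c_j)-\Phi(\xi)|\le A\eps,\qquad
|\nabla\Phi(\xi)|=r|\Pi\nabla g(x')|\le r(1+A^3)\eps\le\eps.\]
Let $P$ be the Taylor polynomial of $\Phi$ of degree $K=\lceil b\rceil$. By
\eqref{eq:taylor}, our level is within $(A+2)\eps$ of $g(c_j)+P(W)$, where
$W=\{|\xi|\le1,\ |\nabla P|\le2\eps\}$.

The set $W$ is the projection of the zero set of
\[(|\xi|^2+t_1^2-1)^2+(|\nabla P(\xi)|^2+t_2^2-4\eps^2)^2,\]
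a polynomial of degree at most $4K$ in at most $2a+2$ variables. By (R1),
$P(W)$ is covered by $(CK)^{2a+2}$ intervals of length $2\eps(CK)^{2a+2}$.
Summing over $j$ completes the proof.
\end{proof}

\subsection{Recovering the exact topological type}

At a stable level, every sufficiently good approximation of $g$ has the correct
sublevel set.

\begin{lemma}\label{lem:compare}
Let $s\in[0,a]$ be $\eps$-stable, and let $q$ be the minimum of finitely many
smooth functions $q_i$. Suppose that $q>a$ outside $\lev^+$. Suppose also that
at each point of $\lev^+$ we have $|q-g|<\eps$, and
$|\nabla q_i-\nabla g|\le\eps$ for every $i$ attaining the minimum. Then
$\{q\le s\}$ is homeomorphic to $\lev(s)$.
\end{lemma}

\begin{proof}
The flow of $\nabla g/|\nabla g|^2$ identifies the band
$g^{-1}[s-\eps,s+\eps]$ with $g^{-1}(s)\times[s-\eps,s+\eps]$. We have $q<s$
where $g\le s-\eps$, and $q>s$ where $g\ge s+\eps$. In the band,
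$\nabla q_i\cdot\nabla g>0$ for every minimizing $i$, so $q$ increases strictly
along flow lines. It crosses $s$ exactly once on each line, at a time that
depends continuously on the line. Rescaling the lines gives the homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A, items \ref{A:upper}--\ref{A:sample}]
By stability, the bars counted in item \ref{A:upper} inject into the bars of
$\tilde g$ born by level $a+\eps/3$. Since
$\{\tilde g\le a+\eps\}\subset\lev^+$, Morse theory bounds their number by the
number of critical points in Theorem \ref{thm:main}.

For item \ref{A:cells}, take $b=C'(a\log a+\log(1/\delta))$, with $C'$ so large
that the unstable levels have measure at most $\delta$. At a stable level,
Lemma \ref{lem:compare} identifies $\lev(s)$ with $\{\tilde g\le s\}$, which
has the homotopy type of a CW complex with one cell for each critical point.
The bound on the integral follows from
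$\int_0^1\log(1/\delta)^{2a}\,d\delta=(2a)!$.

For each remaining item we choose $\eps$ and check the hypotheses of Lemma
\ref{lem:compare}. Theorem \ref{thm:main} then bounds the exceptional set. If
the chosen $\eps$ exceeds $1/10$, the asserted bound exceeds $a$ and there is
nothing to prove.

For item \ref{A:alpha}, let $q$ be as in Section \ref{sec:alpha}, and put
$\theta=3a\rho$ and $\eps=2A\sqrt\theta$. If $x\in\lev^+$, then
$p(x)\in\shape(a+1)$ by \eqref{eq:envelope}. Comparing $p(x)$ with a nearby
point of $S$ and using \eqref{eq:budget}, we get
\[g(x)\le q(x)\le g(x)+\rho|\nabla g(x)|+\rho^2/2\le g(x)+\theta.\]
Suppose that $q_y(x)=q(x)$. The function $\psi=q_y-g$ is nonnegative, satisfies
$\psi(x)\le\theta$, and has Hessian of norm at most $2A^2$ on $B_{1/A}(x)$. So
$0\le\theta-t|\nabla\psi(x)|+A^2t^2$ for $0\le t\le1/A$. Taking
$t=\sqrt\theta/A$ gives $|\nabla\psi(x)|\le\eps$. Outside $\lev^+$ we have
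$q\ge g>a$.

For item \ref{A:sample}, assume \eqref{eq:rkhs}. Put $q=-\log\hat f$,
$\theta=e^{a+1}\theta_n$ and $\eps=10a\theta$. Outside $\lev^+$ we have
$\hat f\le e^{-a-1/4}+\theta_n<e^{-a}$. On $\lev^+$ we have
$|\hat f/f-1|\le\theta$, so $|q-g|\le2\theta$ and
\[|\nabla q-\nabla g|\le\frac{|\nabla\hat f-\nabla f|}{\hat f}
+|\nabla g|\,\Bigl|\frac f{\hat f}-1\Bigr|
\le2\theta\bigl(1+\sqrt{2a+1}\bigr)\le\eps.\qedhere\]
\end{proof}

\subsection{Algorithms for the maximum and the barcode}

Let $(c,U)$ be admissible, with $\dim U=n$. Iterating the contraction of Lemma
\ref{lem:reduce} evaluates $z_0$ and $\Phi$ to $L$ bits in time polynomial in
$\ell$, $a$ and $L$. Finite differences on a grid of $(K+1)^n$ points, with
step $2^{-\mathrm{poly}(K,L,n)}$, then give the Taylor coefficients of degree
at most $K$ to $L$ bits. So in time $b^{O(n)}\mathrm{poly}(\ell,a,b)$ we can
compute a rational polynomial $P$ of degree $O(b)$ with $|P-\Phi|\le\eps/8$ on
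the unit ball.

\begin{alg}\label{alg:mode}
Maximize $f$, given that $\max f\ge e^{-a}$.
\begin{enumerate}
\item Set $\nu=\mu$ and $\rho=\sqrt a$.
\item While $\rho>r$, let $c$ be the mean of $\lceil512a/\rho^2\rceil$ samples
from $\nu$, and replace $(\nu,\rho)$ by $(\mu_c,\rho/2)$.
\item Compute $P$ for the pair $(c,U_c)$. Find $\xi$ that minimizes $P$ on the
unit ball to within $\eps/8$, and record the point $c+r\xi+z_0(r\xi)$.
\item Run steps 1--3 independently $a^{Ca}$ times, and return the best recorded
point.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem B, item \ref{B:mode}]
Let $x^*$ minimize $g$. By \eqref{eq:kl},
\[0\le\KL(\mu_{x^*}\|\mu_c)=g(x^*)-g(c)+|c-x^*|^2/2\le|c-x^*|^2/2.\]
Call a round of step 2 successful if it produces $c\in B_{\rho/4}(x^*)$. Lemma
\ref{lem:zoom} applies to the first round by \eqref{eq:budget}, and to each
round that follows a successful one by the display. With probability $a^{-Ca}$
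all $O(\log a)$ rounds succeed, and then $|c-x^*|\le r$.

In that case $c\in\lev^+$ and $|\nabla g(c)|\le A^2r$, so $(c,U_c)$ is
admissible. By uniqueness in Lemma \ref{lem:reduce}, $x^*=c+r\xi+z_0(r\xi)$ for
some $|\xi|\le1$. Thus the minimum of $g(c)+\Phi$ on the unit ball is $\min g$,
and the recorded point has $g\le\min g+\eps/2$. The minimization of $P$ takes
time $(a+b)^{Ca}\ell^C$, by (R2) and bisection, first on the value and then on
the coordinates.

Finite precision suffices. It is enough to sample with total variation error
$a^{-C'a}$, and the slack in \eqref{eq:gap} lets us replace $U_c$ by a rational
approximation. A run that fails or exceeds the time bound is discarded.
Finally, $\max f\ge\max_i\lambda_i\ge1/N$, so we may always take
$a=\lceil\log N\rceil+2$.
\end{proof}

\begin{proof}[Proof of Theorem B, item \ref{B:barcode}]
Here ``bounded'' means bounded in terms of $a$ alone. By \eqref{eq:mass}, each
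point of $\lev(a+1)$ is within $R_a$ of a data point with $g(x_i)\le5a+10$.
Apply the packing bound following \eqref{eq:mass} at level $5a+11$. A greedy
choice among the data points then covers $\lev(a+1)$ by a bounded number of
balls of bounded radius $R\ge1$, with $g$ bounded at their centers. While two
centers are within $10R$, delete one and multiply $R$ by $11$. At the end $R$
is still bounded, and we may treat the balls separately.

Consider one ball, and translate its center to the origin. By
\eqref{eq:budget} and \eqref{eq:kl}, $g\le a'$ on $B_{3R}(0)$ for a bounded
integer $a'\ge a$. For $x$ in that ball,
\[\mu_x\le\nu:=e^{a'+5R^2}e^{-|y|^2/4}\mu.\]
The second moment matrix of $\nu$ has bounded trace. So we can compute a
rational subspace $U$ of bounded dimension such that
$\int(y\cdot e)^2d\nu\le(100a')^{-12}$ for all unit vectors $e\perp U$. It
follows that $|Qp(x)|\le(100a')^{-6}$ and $\|Q\Sigma(x)Q\|\le1/2$ on
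$B_{3R}(0)$. Hence $(c,U)$ is admissible, with $a'$ in place of $a$, for every
$c\in U\cap B_{2R}(0)$.

On the cylinder $\{u+z:u\in U,\ z\in U^\perp,\ |u|,|z|\le R\}$, the function
$g$ is strictly convex in $z$. Its minimum $\phi(u)$ over $z$ is attained at
the point given by Lemma \ref{lem:reduce}. Moving along segments to these
minimizers shows that $\Pi$ is a homotopy equivalence from
$\lev(s)\cap B_R(0)$ to $\{\phi\le s\}$, for all $s\le a+1$. It commutes with
the inclusions.

Cover $U\cap B_R(0)$ by a bounded number of balls $B_j$ of radius
$(100a')^{-9}$. On each of them $\phi$ is a reduced function, up to scaling and
an additive constant. So we can compute a polynomial $P_j$ of degree $O(b)$
within $\eps/2$ of $\phi$ on $B_j$. The sets
\[Y(s)=\bigcup_j\{u\in B_j:|u|\le R,\ P_j(u)\le s\}\]
are $\eps/2$-interleaved with $\{\phi\le s\}$. We obtain their barcode by
applying (R3) to $\{(u,t):u\in Y(t),\ t\le a+1\}$, filtered by $t$.
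\end{proof}

\section{Examples}

We give three constructions. The first two prove item \ref{A:lower} of Theorem
A, and the third proves item \ref{B:hard} of Theorem B.

\subsection{Many modes near a sphere}\label{sec:sphere}

We begin with an estimator that has a whole sphere of maxima, and perturb it.
Let $n=2a-1$, let $\mu_0$ be uniform on the sphere of radius $\sqrt{2a}$ in
$\R^n$, and let $f_0$ be its estimator. Then $f_0(0)=e^{-a}$. If $|x|^2=1/n$,
symmetry and the inequality $\cosh t\ge1+t^2/2$ give
\[f_0(x)\ge e^{-a}\Bigl(1-\frac1{2n}\Bigr)\Bigl(1+\frac{n+1}{2n^2}\Bigr)
=e^{-a}+4\tau,\qquad\tau=e^{-a}\,\frac{n-1}{16n^3}.\]

Fix an integer $k\ge1$, and put $t=\tau/(nk)$ and
$T(x)=-\prod_{j=0}^{2k-1}(x-jt)$. This polynomial vanishes at the ends of the
$k$ intervals $[2jt,(2j+1)t]$, $0\le j<k$, and is at least $(t/2)^{2k}$ at
their midpoints. Let $Z,Z'$ be independent standard normals, and define the
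real polynomial $h(y)=\E\,T(2y+i\sqrt2Z')$. Since $Z+iZ'$ is rotation
invariant,
\[\frac1{\sqrt\pi}\int e^{-(x-y)^2/2}e^{-y^2/2}h(y)\,dy
=e^{-x^2/4}\,\E\,T\bigl(x+\sqrt2(Z+iZ')\bigr)=e^{-x^2/4}T(x).\]
In this subsection, subscripts on $x$ and $y$ denote coordinates. The signed
measure $\nu=\pi^{-n/2}e^{-|y|^2/2}\prod_{j<n}h(y_j)\,dy$ is dominated in
absolute value by the radial measure
$\nu_0=(Ck(1+|y|))^{2kn}e^{-|y|^2/2}dy$, whose mass $m$ is at most
$(nk)^{Cnk}$. So
\[\mu=(1-\tau)\mu_0+\frac\tau{2m}(\nu_0+\nu)\]
is a positive measure of mass at most one. Its estimator is
\[f(x)=f_1(x)+\frac\tau{2m}\,e^{-|x|^2/4}\prod_{j<n}T(x_j),\]
where $f_1$ is radial and $1$-Lipschitz, and $|f_1-f_0|\le\tau$.

The maximum $M$ of $f_1$ is at least $e^{-a}+3\tau$. Let it be attained at
radius $r_0$. Then $r_0\ge2\tau$ because $f_1(0)\le e^{-a}+\tau$, and
$r_0\le2\sqrt{2a}$ because $f_0\ge e^{-a}$ at that radius. Consider the
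$k^{n-1}$ disjoint prisms in which each of $x_1,\dots,x_{n-1}$ lies in one of
our intervals. On their boundaries $f\le M$. Each prism contains a point of
norm $r_0$ whose first $n-1$ coordinates are midpoints. There $f\ge M+\eta$,
with
\[\eta=\frac\tau{2m}\,e^{-2a}(t/2)^{2kn}\ge\exp\bigl(-Ca^2k\log(2k)\bigr).\]

Normalizing $\mu$ only moves the barcode to earlier levels. By \eqref{eq:rkhs},
we may then replace $\mu$ by a finite sample, changing $f$ by at most $\eta/4$.
The result has $k^{2a-2}$ bars in degree zero that contain a common interval of
length $\eta/8$ and are born by level $a$. Taking
$k=\lfloor b/(C'a^2\log b)\rfloor$ gives
\begin{equation}\label{eq:lower}
\bars(a,\eps)\ge a^{-Ca}(b/\log b)^{2a-2}.
\end{equation}
If this $k$ is zero, \eqref{eq:lower} follows from $\bars(a,\eps)\ge1$.

\subsection{Many voids in a random point cloud}

We next show that the factor $a^{Ca}$ is needed even for bars of length $4$.
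Let $L$ be a large absolute constant, let $n$ be large, and put $R=10\sqrt n$.
Write $V(t)$ for the volume of a ball of radius $\sqrt{R^2+2t}$ in $\R^n$. Then
\[V(1)-V(0)\ge V(0)/100,\qquad V'(t)\le V(0)e^{t/100}/100\quad(t\ge0).\]
Let $x_1,\dots,x_N$ be a Poisson process in $B_{3R}(0)$, with intensity
$\lambda$ defined by $\lambda(V(1)-V(0))=Ln$. Thus $\lambda V(0)\le100Ln$. Put
$F(x)=\sum_ie^{-|x-x_i|^2/2}$. Call $x\in B_R(0)$ \emph{deep} if
\begin{itemize}
\item[(i)] no $x_i$ lies in $B_R(x)$;
\item[(ii)] the points outside $B_R(x)$ contribute at most $4Lne^{-R^2/2}$ to
$F(x)$;
\item[(iii)] for every unit vector $u$, at least $Ln/10$ points satisfy
$R^2<|x_i-x|^2\le R^2+2$ and $(x_i-x)\cdot u\ge10$.
\end{itemize}

Condition (i) has probability at least $e^{-100Ln}$, and is independent of the
other two. The contribution in (ii) has expectation at most
$\lambda\int_0^\infty e^{-R^2/2-t}V'(t)\,dt\le\frac{100}{99}Lne^{-R^2/2}$, so
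(ii) fails with probability at most $0.26$.

With probability $0.9$, the shell in (iii) contains at least $0.9Ln$ points.
Their directions $\omega$ from $x$ are independent and uniform, and
$\Pr(\omega\cdot u\ge n^{-1/2})\ge0.15$ for large $n$. Halfspaces have VC
dimension $n+1$. So for large $L$, the Vapnik--Chervonenkis inequality
\cite{VC} shows that with probability $0.9$ the empirical frequencies of all
halfspaces are within $0.03$ of their probabilities. This implies (iii). Hence
$x$ is deep with probability at least $\frac12e^{-100Ln}$.

Since $\E N\le100Ln\,3^n$, Markov's inequality and Fubini's theorem give a
realization with $N\le e^{Cn}$ in which a fraction $\frac14e^{-100Ln}$ of
$B_R(0)$ is deep. Take a maximal set of deep points with pairwise distances
above $2$. Comparing volumes, its size is at least
\[\tfrac14e^{-100Ln}(R/2)^n\ge n^{n/3}.\]
At a deep point $F(x)\le4Lne^{-R^2/2}$, whereas (iii) gives
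\[F(x+u)\ge\frac{Ln}{10}\,e^{-R^2/2+8.5}\ge490Lne^{-R^2/2}\qquad(|u|=1).\]

Let $f=F/N$, and define $s\le Cn$ by $e^{-s}=490Lne^{-R^2/2}/N$. The unit
spheres about the chosen points lie in $\lev(s)$, while their centers lie
outside $\lev(s+4)$. The spheres are independent in the homology of the
complement of the centers, and so in $H_{n-1}(\lev(s+4))$. Therefore at least
$n^{n/3}$ bars contain $[s,s+4]$.

Taking $n$ to be a small multiple of $a$ proves $\bars(a,\eps)\ge a^{a/C}$.
Using this when $b\le a^{C'}$, and \eqref{eq:lower} otherwise, completes the
proof of Theorem A.

The example also shows that a filtered complex within bottleneck distance $1$
of $\lev$ may need $N^{\Omega(\log\log N)}$ cells. A bound of this form was
proved for \v Cech filtrations in \cite{CKR}, by a lattice construction.

\subsection{Encoding a Boolean formula}

Consider 3-CNF formulas with $n$ variables, each occurring in at most $D$
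clauses. We use the two hypotheses in their standard bounded-occurrence forms.
Randomized ETH says that for some $D$, no bounded-error algorithm decides
satisfiability in time $2^{o(n)}$ \cite{IPZ}. Randomized Gap-ETH says that for
some $D$ and $\gamma>0$, none distinguishes in that time between satisfiable
formulas and those in which every assignment violates at least $\gamma n$
clauses \cite{Dinur,MR}.

We will store many bits in each coordinate, while spending only a constant
factor in $N$ per coordinate. The grouping of variables is as in Traxler's
lower bound for constraint satisfaction \cite{Traxler}.

Let $k=2^m$ be large in terms of $D$. Divide the variables into
$d=\lceil n/m\rceil$ blocks of $m$ bits, padding the last one. Each block takes
a value $j\in\{0,\dots,k-1\}$ and meets at most $\Delta=Dm$ clauses. The
Fej\'er kernels
\[\phi_j(x)=\Bigl|\frac1k\sum_{l=0}^{k-1}e^{il(x-2\pi j/k)}\Bigr|^2\]
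satisfy $\sum_j\phi_j=1$ and $\phi_j(2\pi j/k)=1$. So a point $x\in\R^d$
defines a random assignment, in which the blocks are independent and each takes
the value $j$ with probability $\phi_j$ of its coordinate. Let $V_e(x)$ be the
probability that the clause $e$ is violated. Put
\[H(x)=\prod_e\bigl(1-\eta V_e(x)\bigr),\qquad\eta=e^{-k^3}.\]
If the formula is satisfiable, then $H=1$ at a point of $[0,2\pi]^d$. If every
assignment violates at least $t$ clauses, then $H\le e^{-\eta t}$ everywhere.

\begin{lemma}\label{lem:encode}
For large $d$, a randomized algorithm running in time $e^{O(d)}$ produces
$N\le e^{17d}$ points $x_i\in\R^d$ and a number $\Lambda\ge e^{12d}$ with the
following property. With probability $1-o(1)$, the function
$F(x)=\Lambda^{-1}\sum_ie^{-|x-x_i|^2/2}$ satisfies
\[F\le H+e^{-2d}\ \text{ on }\R^d,\qquad
F\ge H-e^{-2d}\ \text{ on }[0,2\pi]^d.\]
\end{lemma}

\begin{proof}
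We first write $H$ as a positive mixture of unit Gaussians. Each $V_e$ is a
trigonometric polynomial in at most three coordinates. Its frequencies satisfy
$|\xi|^2\le3k^2$, and the absolute values of its coefficients sum to at most
$k^3$. Multiplying each coefficient by $e^{\Delta|\xi|^2/2}$ gives a real
function $W_e$, whose average under independent $N(0,\Delta)$ noise in each
coordinate is $V_e$. Since $k$ is large,
\[\eta|W_e|\le e^{-k^3}k^3e^{3\Delta k^2/2}\le1/(2\Delta).\]

For each block, take $\Delta$ independent $N(0,\Delta)$ variables, and give a
different one to each clause meeting the block. Let $Z_e$ be the noise received
by $e$. By independence, $H(x)=\E\prod_e(1-\eta W_e(x+Z_e))$. The block
averages of the noise form a standard normal vector $Z\in\R^d$, independent of
the collection $\omega$ of deviations from those averages. The product depends
only on $x+Z$ and $\omega$, so we write it as $\Psi(x+Z,\omega)$. There are at
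most $\Delta d$ clauses, so $0\le\Psi\le e^{d/2}$. We have shown that
\[H(x)=(2\pi)^{-d/2}\int e^{-|x-y|^2/2}\,\E_\omega\Psi(y,\omega)\,dy.\]

Let $H_B\le H$ be the same integral over $B=B_{10\sqrt d}(0)$. For
$x\in[0,2\pi]^d$, Gaussian concentration gives
\[H(x)-H_B(x)\le e^{d/2}\Pr\bigl(|Z|>3.7\sqrt d\bigr)
\le e^{d/2-2.7^2d/2}\le e^{-3d}.\]

Now draw $M=\lceil e^{16d}\rceil$ independent pairs $(y,\omega)$, with $y$
uniform in $B$, and keep $y$ with probability $e^{-d/2}\Psi(y,\omega)$. The sum
of the kernels at the kept points has expectation $M\kappa H_B$, where
\[\kappa=(2\pi/e)^{d/2}/\vol(B)\ge(10e)^{-d}\ge e^{-4d}.\]
Put $\Lambda=M\kappa$. By \eqref{eq:rkhs}, with probability $1-1/M$ we have
$|F-H_B|\le\theta_M/\kappa\le e^{-3d}$ everywhere. The kernel is $1$-Lipschitz,
so rounding the points to $O(d)$ bits adds at most $e^{-3d}$ to the error. Each
rounded draw can be simulated in time polynomial in $n$, $k$ and $d$, up to
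total variation $M^{-2}$. We only use the lemma with $k\le n\le d^2$, so the
total time is $e^{O(d)}$.
\end{proof}

\begin{proof}[Proof of Theorem B, item \ref{B:hard}]
Apply Lemma \ref{lem:encode}. The estimator $f$ with equal weights is a known
multiple of $F$. If the formula is satisfiable, then $\max F\ge1-e^{-2d}$,
which forces $N\ge\Lambda/2$. So we reject at once if $N<e^d$, and may assume
that $\log N=\Theta(d)$. If every assignment violates at least $t$ clauses,
then $\max F\le e^{-\eta t}+e^{-2d}$.

For ETH, take $t=1$, and let $k$ be the largest power of two with
$k^3\le\sqrt n$. Then $d=\Theta(n/\log n)$, and $\eta\ge e^{-\sqrt n}$ is much
larger than $e^{-d}\ge1/N$. An approximation of $\max f$ to relative error
$1/N$ therefore decides satisfiability. If it took time $N^{o(\log\log N)}$,
the total time would be $e^{o(d\log d)}=2^{o(n)}$.

For Gap-ETH, take $t=\gamma n$, and let $k$ be the largest power of two with
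$k^3\le\frac12\log n$. Then $d=\Theta(n/\log\log n)$ and
$\eta t\ge\gamma\sqrt n$. The ratio between the two cases tends to infinity, so
any constant factor approximation separates them. If it took time
$N^{o(\log\log\log N)}$, the total time would be
$e^{o(d\log\log d)}=2^{o(n)}$.
\end{proof}

\end{document}
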